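# Subspace embeddings with O(d) rows from the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherapanamjeri, Silwal, Woodruff and Zhou proved that a constant-distortion subspace embedding of $A\in\mathbb R^{n\times d}$ with $O(d)$ rows can be computed in time $O(\mathrm{nnz}(A)/\alpha)+d^{2+\alpha}\,\mathrm{polylog}(d)$. We give a short proof. We add independent copies of a very crude sketch, and replace the copies by Gaussian matrices one at a time, as in Lindeberg's proof of the central limit theorem. The argument takes about a page and uses only Hölder's inequality and the standard bound on the singular values of a Gaussian matrix. An appendix proves the usual sparse preprocessing step, so no earlier theorem on fast embeddings is assumed.

## 1. Introduction

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\mathrm{nnz}(A)$ for the number of nonzero entries of $A$. Arithmetic operations and uniform random choices have unit cost. All implied constants are absolute, and inside $O(\cdot)$ the symbol $\log d$ means $\ln(3d)$.

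**Theorem 1.** *Let $A\in\mathbb R^{n\times d}$ and $0<\alpha\le1$. There is a random matrix $G$ with $O(d)$ rows, whose distribution depends only on $n,d,\alpha$, such that with probability at least $0.9$,*
$$\|Ax\|\le\|GAx\|\le3\|Ax\|\qquad\text{for all }x\in\mathbb R^d .$$
*The product $GA$ can be computed in time $O(\mathrm{nnz}(A)/\alpha+d^{2+\alpha}\log^{13}d)$.*

This is the main theorem of Cherapanamjeri, Silwal, Woodruff and Zhou [CSWZ, Theorem 1.1], with explicit distortion and with $G$ oblivious to $A$. They derive their algorithms for regression, leverage score sampling and basis selection from it. For $\alpha>1$ one uses the case $\alpha=1$, since the input must be read in any case.

### Previous proofs

The sparse embeddings of Clarkson–Woodruff [CW], Nelson–Nguyen [NN] and Cohen [Co] reduce the number of rows to $O(d^{1+\alpha}\log d)$ in time $O(\mathrm{nnz}(A)/\alpha)$. Each route below starts with this preprocessing. The difficulty is to get from there to $O(d)$ rows, because matrix Chernoff bounds stop at $d\log d$. Chepurko, Clarkson, Kacham and Woodruff [CCKW] reached $d\,\mathrm{poly}(\log\log d)$ rows with super-constant distortion.

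- **The original proof** [CSWZ] uses a uniform approximation theorem for stacked randomized Hadamard transforms, VC theory, symmetrization and contraction, a minimax argument, and a fast solver for packing semidefinite programs. Its embedding depends on $A$.

- **Chenakkod, Dereziński, Dong and Rudelson** [CDDR, Theorem 1.4] gave a simple oblivious algorithm. Their analysis rests on the universality theory of Brailovskaya and van Handel [BvH], as do later refinements such as [CDD]. Tropp [Tr2] has reproved the main results of [BvH] by a version of Stein's method.

- **Heidary** [He] proved the Nelson–Nguyen conjecture: $O(d/\varepsilon^2)$ rows and $O(\log(d)/\varepsilon)$ nonzeros per column suffice. After preprocessing, this gives Theorem 1 without universality theory. His proof couples the sketch to a model with independent entries, represents its moments by an operator on a tensor product space, and bounds several families of raising and lowering terms in that operator.

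Yang [Ya] studies the related question for a rerandomized Hadamard transform.

### What is new

The contribution is the proof. Theorem 1 allows a factor $d^\alpha\,\mathrm{polylog}(d)$ in the running time, and we spend it on adding many independent sketches, each a full-size matrix. The normalized summands are then so small in operator norm that the crudest form of the central limit theorem suffices.

About a summand we use only its symmetry, its covariance and a trivial norm bound. One polynomial test function controls both extreme singular values, and its Taylor coefficients are bounded in terms of its own value (Lemma 3). The proof needs no Hadamard transform, optimization, cumulants, resolvents, decoupling, graph counting or operator model.

The ingredients have precedents. The replacement method is Lindeberg's [Li]. Chen, Dalzell, Berta, Brandão and Tropp [CDBBT] combined it with Hölder's inequality to compare trace moments of random Hamiltonians, and [CDXBH] used such random sums to build unitary designs. Our sum of sketches is a variant of the "independent diagonals" matrix of [CDDR].

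We make no claim of better parameters. Our constants and logarithmic factors are much larger than those that follow from [He].

### Tools

Let $\|C\|_p$ be the Schatten norm, that is, the $\ell_p$ norm of the singular values of $C$. For a $d\times d$ matrix, $\|C\|\le\|C\|_p\le d^{1/p}\|C\|$. The main argument uses two textbook facts.

**Hölder's inequality** [Bh, Chapter IV]. For square matrices of equal size,
$$|\operatorname{tr}(C_1\cdots C_p)|\le\|C_1\|_p\cdots\|C_p\|_p .$$

**Gaussian singular values** [DS, Theorem II.13]. Let $m\ge d$, and let $\Gamma\in\mathbb R^{m\times d}$ have independent $N(0,1/m)$ entries. Let $D$ be the largest distance from $1$ to a singular value of $\Gamma$. Then
$$\Pr\{\sqrt m\,D>\sqrt d+t\}\le2e^{-t^2/2}\qquad(t\ge0).\tag{1}$$

If $U$ has orthonormal columns, we say that $S$ *$\varepsilon$-embeds* $U$ when $\|(SU)^\top SU-I\|\le\varepsilon$. Equivalently, $(1-\varepsilon)\|v\|^2\le\|Sv\|^2\le(1+\varepsilon)\|v\|^2$ for all $v$ in the range of $U$.

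## 2. A sum of crude sketches has optimal dimension

A *random fold* is the $m\times N$ matrix $Z$, with rows indexed modulo $m$, defined by
$$Ze_j=\xi_j\,e_{(j+\theta)\bmod m}\qquad(j=1,\dots,N).$$
The shift $\theta$ is uniform modulo $m$, the $\xi_j$ are uniform signs, and all are independent. A fold has three immediate properties.

1. $Z$ and $-Z$ have the same distribution.
2. The entries of $Z$ are uncorrelated and have variance $1/m$. Indeed, different columns have independent signs, and each column has one nonzero entry in a uniform position.
3. $\|Z\|^2\le\lceil N/m\rceil$. Indeed, $ZZ^\top$ is diagonal and counts the nonzero entries in each row.

**Proposition 2.** *Let $\varepsilon,\delta\in(0,1)$. Let $p\ge\log_2(6d/\delta)$ be an even integer, and let $m,T$ be integers with*
$$m\ge27(d+p)/\varepsilon^2,\qquad T\ge(12p/\varepsilon)^4\,\lceil N/m\rceil^2 .$$
*Let $Z_1,\dots,Z_T$ be independent $m\times N$ random folds, and put*
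$$S=(Z_1+\dots+Z_T)/\sqrt T .$$
*For every $U\in\mathbb R^{N\times d}$ with orthonormal columns, $S$ $2\varepsilon$-embeds $U$ with probability at least $1-\delta$.*

We measure the quality of $X\in\mathbb R^{m\times d}$ by the polynomial
$$F(X)=1+\operatorname{tr}\left[\left(\frac{X^\top X-I}{\varepsilon}\right)^{p}\right].$$
For a scalar $h$, expand
$$F(X+hY)=F(X)+\sum_{k=1}^{2p}c_k(X,Y)\,h^k .$$
For fixed $X$, the coefficient $c_k(X,Y)$ is a homogeneous polynomial of degree $k$ in the entries of $Y$.

**Lemma 3.** *For all $X,Y\in\mathbb R^{m\times d}$ and $1\le k\le 2p$,*
$$|c_k(X,Y)|\le F(X)\,\frac{(6p\|Y\|/\varepsilon)^k}{k!}.$$

*Proof.* Put $\rho=F(X)^{1/p}\ge1$ and $y=3\|Y\|/\varepsilon$. We have $F(X+hY)=1+\operatorname{tr}[(M_0+hM_1+h^2M_2)^p]$, where
$$M_0=\frac{X^\top X-I}{\varepsilon},\qquad M_1=\frac{X^\top Y+Y^\top X}{\varepsilon},\qquad M_2=\frac{Y^\top Y}{\varepsilon}.$$
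Since $p$ is even, $\|M_0\|_p\le\rho$. Hence $\|X\|^2\le1+\varepsilon\rho\le2\rho^2$. Since $d^{1/p}\le2$,
$$\|M_1\|_p\le4\|X\|\|Y\|/\varepsilon\le2\rho y,\qquad\|M_2\|_p\le2\|Y\|^2/\varepsilon\le\rho y^2 .$$
Multiply out the $p$-th power and apply Hölder's inequality to each product. This bounds $|c_k(X,Y)|$ by the coefficient of $h^k$ in
$$(\rho+2\rho yh+\rho y^2h^2)^p=F(X)\,(1+yh)^{2p}.$$
That coefficient is $F(X)\binom{2p}{k}y^k\le F(X)(2py)^k/k!$. ∎

*Proof of Proposition 2.* Let $\Gamma$ and $D$ be as in (1).

**Step 1: the Gaussian case.** Integrating (1) gives
$$\mathbb E(\sqrt m\,D-\sqrt d)_+^{2p}\le2^{p+1}p!\le(2p)^p .$$
Therefore $(\mathbb ED^{2p})^{1/(2p)}\le(\sqrt d+\sqrt{2p})/\sqrt m\le\sqrt{3(d+p)/m}\le\varepsilon/3$. We also have $\|\Gamma\|\le1+D$ and $\|\Gamma^\top\Gamma-I\|\le2D+D^2$. By Minkowski's inequality, $\mathbb E\|\Gamma\|^k\le2^k$ for $1\le k\le2p$, and $\mathbb E\|\Gamma^\top\Gamma-I\|^p\le\varepsilon^p$. In particular,
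$$\mathbb EF(\Gamma)\le1+d.\tag{2}$$

**Step 2: one replacement.** Let $Y=ZU$ for a random fold $Z$, and let $h=T^{-1/2}$. We claim that for every fixed $X$,
$$\mathbb EF(X+hY)\le\left(1+\frac1T\right)\mathbb EF(X+h\Gamma).\tag{3}$$
Put $a_k=h^k\,\mathbb Ec_k(X,Y)$ and $g_k=h^k\,\mathbb Ec_k(X,\Gamma)$. By symmetry, $a_k=g_k=0$ for odd $k$. By property 2 and $U^\top U=I$, the entries of $Y$ are uncorrelated with variance $1/m$, like those of $\Gamma$. So $a_2=g_2$.

Let $L=2\lceil N/m\rceil^{1/2}$. By property 3 and Step 1, both $\mathbb E\|Y\|^k$ and $\mathbb E\|\Gamma\|^k$ are at most $L^k$ for $k\le2p$. The hypothesis on $T$ says that $6pL/\varepsilon\le T^{1/4}$. Lemma 3 therefore gives
$$|a_k|,\ |g_k|\le F(X)\,\frac{T^{-k/4}}{k!}.$$
Consequently,
$$\mathbb EF(X+hY)-\mathbb EF(X+h\Gamma)\le\frac{2F(X)}{T}\sum_{k\ge4}\frac1{k!}\le\frac{F(X)}{4T}$$
and
$$\mathbb EF(X+h\Gamma)\ge F(X)\Big(1-\sum_{k\ge2}\frac1{k!}\Big)\ge\frac{F(X)}4 .$$
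These two inequalities prove (3).

**Step 3: all replacements.** Let $\Gamma_1,\dots,\Gamma_T$ be independent copies of $\Gamma$, independent of the folds, and put
$$W_t=h\,(Z_1U+\dots+Z_tU+\Gamma_{t+1}+\dots+\Gamma_T).$$
Then $W_T=SU$, and $W_0$ has the same distribution as $\Gamma$. Condition on all summands except the $t$-th and apply (3). This gives $\mathbb EF(W_t)\le(1+1/T)\,\mathbb EF(W_{t-1})$. By (2),
$$\mathbb EF(SU)\le(1+1/T)^T(1+d)\le6d .$$
If $S$ does not $2\varepsilon$-embed $U$, then $F(SU)>2^p$. By Markov's inequality, this has probability at most $6d\cdot2^{-p}\le\delta$. ∎

The moment order $p\approx\log d$ enters the number of rows only additively, through Step 1. Every multiplicative logarithmic loss goes into $T$, which affects only the running time.

## 3. Proof of Theorem 1

We use the standard preprocessing in the following form. It follows from [Co], even with $\log d$ in place of $\log^3d$. The appendix gives a direct proof.

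**Lemma 4.** *Let $n\ge d$ and $0<\beta\le1$. There is a random $N\times n$ matrix $\Pi$, with $d\le N=O(d^{1+\beta}\log^3d)$, that $\frac12$-embeds any fixed $U\in\mathbb R^{n\times d}$ with orthonormal columns with probability at least $0.98$. Its columns are independent. Each has $O(1/\beta)$ nonzero entries and can be sampled in time $O(1/\beta)$.*

If $n<d$, take $G=I$. Otherwise take $\Pi$ from Lemma 4 with $\beta=\alpha/3$. Independently, take $S$ from Proposition 2 with $\varepsilon=1/4$, $\delta=1/20$, and the smallest admissible $p$, $m$ and $T$, chosen in that order. Then
$$p=O(\log d),\qquad m=O(d),\qquad T=O(d^{2\beta}\log^{10}d).$$
Set $G=2S\Pi$, stored in this factored form.

**Distortion.** The range of $A$ lies in a $d$-dimensional subspace of $\mathbb R^n$. Given $\Pi$, the range of $\Pi A$ lies in a $d$-dimensional subspace of $\mathbb R^N$. Apply Lemma 4 and Proposition 2 to orthonormal bases of these subspaces. With probability at least $0.93$, each map changes squared norms on its subspace by a factor in $[\frac12,\frac32]$. In that case,
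$$\tfrac14\|Ax\|^2\le\|S\Pi Ax\|^2\le\tfrac94\|Ax\|^2\qquad\text{for all }x,$$
which is the required bound for $G$.

**Time.** Computing $\Pi A$ takes time $O(\mathrm{nnz}(A)/\alpha+Nd)$, since only the columns of $\Pi$ that meet nonzero rows of $A$ are needed. Applying one fold adds or subtracts each of the $N$ rows of $\Pi A$ into one row of the output. All $T$ folds and the final scaling therefore take time
$$O(TNd+md)=O(d^{2+3\beta}\log^{13}d)=O(d^{2+\alpha}\log^{13}d).\qquad∎$$

**Remark.** If a bound $k\ge\operatorname{rank}A$ is known, apply Lemma 4 and Proposition 2 with $k$ in place of $d$. This gives $O(k)$ rows in time $O(\mathrm{nnz}(A)/\alpha+dk^{1+\alpha}\log^{13}k)$.

## Appendix: proof of Lemma 4

We use the block construction of Kane and Nelson [KN], and the split into heavy and light rows from Clarkson and Woodruff [CW]. The one further tool is the following standard inequality.

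**Matrix Freedman inequality** [Tr1, Theorem 1.2, applied to both signs]. Let $\Delta_j$ be symmetric $d\times d$ martingale differences, and let $\mathbb E_{j-1}$ denote expectation given the past. Suppose that $\|\Delta_j\|\le R$ and $\|\sum_j\mathbb E_{j-1}\Delta_j^2\|\le v$ almost surely. Then
$$\Pr\Big\{\max_k\Big\|\sum_{j\le k}\Delta_j\Big\|\ge t\Big\}\le2d\exp\Big(-\frac{t^2/2}{v+Rt/3}\Big).$$

**Construction.** Put
$$\ell=\ln(3d),\qquad\tau=\frac1{100\ell},\qquad K=\frac d{\tau^2},\qquad B=3d^\beta,$$
$$q=\lceil\log_B(100K)\rceil,\qquad s=4q,\qquad b=\lceil12KB\rceil,\qquad N=sb .$$
Since $\ln(100K)=O(\ell)$ and $\ln B\ge\max(1,\beta\ell)$, we have $s=O(\min(\ell,1/\beta))$. Hence $d\le K\le N=O(d^{1+\beta}\ell^3)$.

Each column $\pi_j$ of $\Pi$ consists of $s$ blocks of length $b$. Each block has one nonzero entry $\pm1/\sqrt s$, with uniform sign and position. All these choices are independent. Thus $\|\pi_j\|=1$, $\mathbb E\pi_j=0$ and $\mathbb E\pi_j\pi_j^\top=I/N$.

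Let $u_j^\top$ be the rows of $U$, so that $\sum_ju_ju_j^\top=I$ and $\sum_j\|u_j\|^2=d$. Call $j$ *heavy* if $\|u_j\|>\tau$, and *light* otherwise. Relabel so that the heavy indices are $1,\dots,r$. Then $r\le K$. Define
$$X_j=\sum_{i\le j}\pi_iu_i^\top,\qquad H_j=X_j^\top X_j-\sum_{i\le j}u_iu_i^\top .$$
Since $X_n=\Pi U$, we must show that $\|H_n\|\le\frac12$.

**Heavy rows.** Fix $j\le r$ and condition on $\pi_j$. The other heavy columns have at most $Ks$ nonzero entries in total. Each lands in the support of $\pi_j$ independently with probability $1/b$. The probability that at least $q$ of them do so is at most
$$\Big(\frac{eKs}{qb}\Big)^q\le B^{-q}\le\frac1{100K}.$$
So with probability at least $0.99$, every $j\le r$ satisfies
$$\sum_{i\le r,\ i\ne j}|\langle\pi_i,\pi_j\rangle|\le q/s=\tfrac14 .$$
Let $\Pi_r$ consist of the first $r$ columns of $\Pi$, and $U_r$ of the first $r$ rows of $U$. On this event, Gershgorin's theorem gives $\|\Pi_r^\top\Pi_r-I\|\le\frac14$. Since $H_r=U_r^\top(\Pi_r^\top\Pi_r-I)U_r$ and $\|U_r\|\le1$, we get $\|H_r\|\le\frac14$.

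**Light rows.** For $j>r$, put
$$w_j=\mathbf 1\{\|X_{j-1}\|\le2\}\,X_{j-1}^\top\pi_j,\qquad\Delta_j=w_ju_j^\top+u_jw_j^\top .$$
These are martingale differences with $\|\Delta_j\|\le4\tau$. Because $\|\pi_j\|=1$, we have $H_j-H_{j-1}=\Delta_j$ whenever $\|X_{j-1}\|\le2$.

Every square matrix $C$ satisfies $(C+C^\top)^2\preceq2CC^\top+2C^\top C$. Apply this with $C=w_ju_j^\top$, and use $\mathbb E_{j-1}w_jw_j^\top\preceq(4/N)I$. This gives
$$\sum_{j>r}\mathbb E_{j-1}\Delta_j^2\preceq\sum_{j>r}\Big(\frac{8\|u_j\|^2}{N}I+\frac{8d}{N}u_ju_j^\top\Big)\preceq\frac{16d}{N}I\preceq16\tau^2I .$$
Apply Freedman's inequality with $t=\frac14$, $R=4\tau$ and $v=16\tau^2$, so that $v+Rt/3\le\tau/2$. All partial sums of the $\Delta_j$ have norm at most $\frac14$, except with probability at most
$$2d\,e^{-1/(16\tau)}\le2d\,(3d)^{-6}<0.01 .$$

**Conclusion.** Both events hold with probability at least $0.98$. On their intersection we show by induction that $\|H_j\|\le\frac12$ for $r\le j\le n$. The case $j=r$ was proved above. Suppose the bound holds for all $i$ with $r\le i<j$. Then $\|X_i\|^2\le\frac32$ for these $i$, so
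$$H_j=H_r+\sum_{r<i\le j}\Delta_i,$$
which has norm at most $\frac14+\frac14$. ∎
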